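# Chiral-Odd Generalized Parton Distributions of Three-Quark Wave Functions: Covariant Completion and Its Mass Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The overlap of valence light-cone wave functions gives the four chiral-odd generalized parton distributions only for $x>\xi$. We prove that a large class of wave functions, with any number of partons and any orbital angular momentum, has a Lorentz-covariant completion to all $x$ if the nucleon mass $M$ does not exceed the sum of the constituent masses. The overlap is left unchanged, so positivity and polynomiality hold together. For three quarks of mass $m$ with a polynomial times a Gaussian as wave function, the condition $M\le3m$ is also necessary. The standard SU(6) model with Melosh rotations has no completion when $M>3m$, at any $t<0$.

## 1. Introduction

The transverse spin of quarks in the nucleon is described at leading twist by four chiral-odd generalized parton distributions (GPDs), $H_T$, $E_T$, $\tilde H_T$ and $\tilde E_T$ [1]. The first becomes the transversity $h_1$ in the forward limit. They are hard to measure, so it matters that models respect the two general constraints on them. Positivity is automatic in the overlap representation of light-cone wave functions (LCWFs) [2]. Polynomiality of the $x$-moments is automatic in the double distribution (DD) representation [3].

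Pincetti, Pasquini and Boffi computed the four GPDs from the three-quark LCWF of a constituent quark model (CQM) [4,5]. Their result covers the DGLAP region $x>\xi$. It leaves out the ERBL region $|x|<\xi$, without which the moments are not polynomials.

Both constraints are met by the integral representation of Pobylitsa [6] and by the two-body LCWFs of Hwang and Müller, who also treated the chiral-odd sector [7]. The latter depend on the virtuality of the struck quark. A CQM wave function depends instead on the free mass $M_0$ and treats all quarks alike. Müller argued that Gaussians in $M_0$ cannot give covariant GPDs [8]. He later derived a map from the DGLAP to the ERBL region under analyticity assumptions, and noticed in a two-body example that it fails numerically when the bound state violates the stability condition [9]. Chouika et al. invert the DD representation numerically [10], and the solution is essentially unique if it exists [10,11]. Overlap calculations of chiral-odd GPDs remain in use [12], but we know of no proof that a DD exists, or fails to exist, for a three-quark CQM.

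This paper gives proofs of both kinds. Sec. 2 fixes the formalism and Sec. 3 states the results. The DD is constructed in Sec. 4 and the ERBL region is obtained in Sec. 5. The two obstructions are proved in Secs. 6 and 7, and Sec. 8 treats the forward limit.

## 2. The Overlap Representation

Let parton 1 of an $N$-parton state be struck. Its momentum fractions before and after the interaction are $x_1=(x+\xi)/(1+\xi)$ and $x_1'=(x-\xi)/(1-\xi)$. We put

$$r=1-x_1,\qquad a=\frac{x_1}{r}=\frac{x+\xi}{1-x},\qquad w=\frac1{x_1r}=2+a+\frac1a .$$

Primed quantities follow from $\xi\to-\xi$. The spectators have $x_j=r\zeta_j$ and transverse momenta $k_j=\ell_j-\zeta_jk$, where $k=k_1$, $\sum\zeta_j=1$ and $\sum\ell_j=0$. Then

$$M_0^2=\sum_{j}\frac{k_j^2+m_j^2}{x_j}=wk^2+\frac{m_1^2}{x_1}+\frac{\Lambda^2}{r},\qquad \Lambda^2=\sum_{j\ge2}\frac{\ell_j^2+m_j^2}{\zeta_j}.$$

The final state has the same $\zeta_j,\ell_j$, and $k'=k+D\hat x$ with

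$$D^2=rr'(t_0-t)=-t\,rr'-M^2(r-r')^2,\qquad t_0=-\frac{4M^2\xi^2}{1-\xi^2}. \tag{1}$$

Up to a constant, the quark helicity-flip amplitudes are [2,5]

$$A_{\lambda'+,\lambda-}=(rr')^{N/2-1}\sum\int[d\zeta][d^2\ell]\,d^2k\;\Psi^*_{\lambda',+}(x_1',k')\,\Psi_{\lambda,-}(x_1,k), \tag{2}$$

summed over the struck quarks of one flavour and over the spectator quantum numbers. Conservation of $J_z$ allows us to write

$$A_{++,--}=\mathcal A_0,\quad A_{++,+-}=\frac{D\mathcal A_1}{2M},\quad A_{-+,--}=\frac{D\mathcal A_1'}{2M},\quad A_{-+,+-}=\frac{D^2\mathcal A_2}{4M^2},$$

where the $\mathcal A$'s are regular functions of $D^2$. For each GPD $F$ we define $G(a,a')=(1-x)F$. The relations between GPDs and amplitudes [1,5] become

$$\begin{aligned}
G_{H_T}&=\sqrt{rr'}\,\Big[\mathcal A_0+\tfrac12(r'-r)(\mathcal A_1'-\mathcal A_1)+\frac{D^2}{4M^2}\mathcal A_2\Big],\\
G_{\tilde H_T}&=-\sqrt{rr'}\;rr'\mathcal A_2,\\
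G_{E_T+\tilde E_T}&=\sqrt{rr'}\;r'\,[2\mathcal A_1+(r+r')\mathcal A_2],\\
G_{E_T-\tilde E_T}&=\sqrt{rr'}\;r\,[2\mathcal A_1'+(r+r')\mathcal A_2].
\end{aligned}\tag{3}$$

Fix $t<0$. A *completion* of $F$ is a distribution $\rho$, supported in $|\beta|+|\alpha|\le1$, such that

$$F_\rho(x,\xi)=\int d\beta\,d\alpha\;\rho(\beta,\alpha)\,\delta(x-\beta-\xi\alpha) \tag{4}$$

equals the overlap for $x>\xi>0$ and $t<t_0$. The $n$-th moment of $F_\rho$ is a polynomial in $\xi$ of degree at most $n$, as required of chiral-odd GPDs. The positivity bounds for $x>\xi$ are inherited from the overlap.

## 3. Results

We consider LCWFs whose helicity components are finite sums of terms

$$\prod_jx_j^{p_j}\;P(k_1,\dots,k_N)\,f(M_0^2),\qquad f(u)=\int_0^\infty d\nu(s)\,e^{-su}. \tag{5}$$

Here the $p_j\ge-1$ are real and $P$ is a homogeneous polynomial of degree $n$. The complex measure $\nu$ is such that $\bar f(u)=\int d|\nu|\,e^{-su}$ is finite for $u>0$ and is $O(u^{-(N+n)/2})$ at infinity. This includes the Brodsky–Huang–Lepage Gaussian [13], sufficiently steep power laws, and their products with polynomials.

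**Theorem 1.** *Let the LCWF be of the form (5), with $N\ge2$, all $m_j>0$ and $M\le\sum_jm_j$.*

*(i) For every $t<0$, each of the four chiral-odd GPDs has a completion supported in $\beta\ge0$.*

*(ii) If all $p_j\ge0$, the completed GPD is continuous in $x$ for $0<\xi<1$ and vanishes at $x=\pm\xi$. For $|x|<\xi$ it is the absolutely convergent integral*

$$F(x,\xi,t)=\frac1{1-x}\int_{-i\infty}^{i\infty}\frac{d\eta}{2\pi i}\,\frac{G(\eta a,\eta a')}{1-\eta}, \tag{6}$$

*with $G$ given by (8) below. It is the only completion supported in $\beta\ge0$ whose GPD is integrable with $\int_{-\xi}^{\xi}|F|\,dx\to0$ as $\xi\to0$.*

Eq. (6) is Müller's map [9]. What is new is the proof that it applies to these wave functions and that a DD with the correct support exists.

**Theorem 2.** *Let $N=3$, $m_j=m\ge0$ and $M>3m$. Let the LCWF be a polynomial in the $x_j$ and $k_j$ times $e^{-sM_0^2}$. At any $t<0$, a chiral-odd GPD that does not vanish identically has no completion.*

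The threshold of Theorem 1 is therefore sharp. The case $m=0$ contains the Bolz–Kroll wave function [14].

The wave function used in [4] is given by Eqs. (28) and (29) of [5]. Up to normalization it reads

$$\Psi=\frac{\psi(M_0^2)}{M_0^2}\prod_{j=1}^3\Big[\Big(\frac{Q_j}{Q_j+2mM_0}\Big)^{1/2}\frac{\mathcal N_j}{x_j}\Big]\,\Phi . \tag{7}$$

Here $\Phi$ is the SU(6) spin-isospin state, and $\mathcal N_j=m+x_jM_0-i\sigma_j\cdot(\hat z\times k_j)$ is the numerator of the Melosh rotation. Further, $Q_j=2M_0\omega_j=x_jM_0^2+(m^2+k_j^2)/x_j$, where $\omega_j$ is the quark energy.

**Theorem 3.** *In (7) let $\psi(u)=e^{-su}$, or $\psi(u)=(u+\beta_0^2)^{-\gamma}$ with $\gamma\ge2$, and let $M>3m>0$. For every $t<0$ and each flavour, at least one of the four chiral-odd GPDs has no completion.*

This applies to Schlumpf's model, on which [4] is based, with its quark mass $m=0.263$ GeV [15].

## 4. The Double Distribution

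### The Gaussian integrals

Insert two terms (5) into (2), with Laplace parameters $s$ and $s'$. We may assume that each $P$ has definite $L_z$. Define

$$S=s+s',\quad B_1=\frac s{x_1}+\frac{s'}{x_1'},\quad B_2=\frac sr+\frac{s'}{r'},\quad B=B_1+B_2=sw+s'w',\quad\theta=\frac{sw}B .$$

Let $\mu^2=\sum_{j\ge2}m_j^2/\zeta_j$. By the Cauchy–Schwarz inequality $\mu\ge\sum_{j\ge2}m_j$, so $M\le m_1+\mu$.

The transverse integrals are Gaussian and are centred at $\ell_j=0$, $k'=\theta D\hat x$. By (1) and (3), $G$ is a finite sum of terms

$$\int d\nu(s)\,d\nu'^*(s')\,[d\zeta]\;c(\zeta)\,x_1^{p}\,x_1'^{\,p'}r^{q}\,r'^{\,q'}\;\frac{(rr')^{(N-1)/2}\;\theta^{l_0}r^{l_1}r'^{\,l_2}}{B^{1+n_1}B_2^{N-2+n_2}}\;e^{-W}. \tag{8}$$

Here $p=p_1$ and $q=\sum_{j\ge2}p_j$, and $c$ is a polynomial times $\prod\zeta_j^{p_j+p_j'+1}$. The non-negative integers satisfy $l_0\le l\equiv l_1+l_2$ and $2n_1+2n_2+l=n+n'$. Indeed, each $\theta$ comes with a factor $D$, and (3) supplies one power of $r$ or $r'$ for each $D$ removed in defining the $\mathcal A$'s. The exponent is

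$$W=m_1^2B_1+\mu^2B_2-M^2V_M-tV_t,\qquad V_M=\frac{ss'(a-a')^2}{aa'B},\quad V_t=\frac{ss'}{x_1x_1'B}. \tag{9}$$

We continue (8), with principal powers, to

$$a=yz,\qquad a'=y/z,\qquad y>0,\quad\operatorname{Re}z\ge0,\quad z\neq0. \tag{10}$$

There $B_1=S+(s/z+s'z)/y$, $B_2=S+y(sz+s'/z)$ and $V_M=ss'(z-1/z)^2/B$. In particular $\operatorname{Re}B_{1,2}\ge S$, and $x_1,x_1',r,r'$ have modulus at most 1.

**Lemma 1.** *On the domain (10), $\operatorname{Re}V_t\ge0$ and*

$$\operatorname{Re}W\ge S(m_1^2+\mu^2)+|t|\operatorname{Re}V_t. \tag{11}$$

*Proof.* We use the test for positive-real functions from network theory [16]. For imaginary $z$ one has $|w|=|a|+1/|a|$, and direct calculation gives

$$\operatorname{Re}V_t=ss'\Big(\frac1{|a|}+\frac1{|a'|}\Big)\frac{U}{|B|^2},\qquad U=s|w|+s'|w'| . \tag{12}$$

Since $V_t$ is bounded and holomorphic in $\operatorname{Re}z>0$, its real part is non-negative throughout.

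Let $W_0=W+tV_t$. For imaginary $z$ we have $\operatorname{Re}B_{1,2}=S$ and $(z-1/z)^2<0$, so $\operatorname{Re}W_0\ge S(m_1^2+\mu^2)$. As $z\to\infty$, $W_0=c_\infty z+O(1)$, with

$$c_\infty=m_1^2b_1+\mu^2b_2-\frac{M^2b_1b_2}{b_1+b_2},\qquad b_1=\frac{s'}y,\quad b_2=sy .$$

This is non-negative, because $(m_1^2b_1+\mu^2b_2)(1/b_1+1/b_2)\ge(m_1+\mu)^2\ge M^2$. Likewise $W_0=c_0/z+O(1)$ as $z\to0$, with $c_0\ge0$.

The function $W_0-c_\infty z-c_0/z$ is bounded and holomorphic, and on the imaginary axis it has the same real part as $W_0$. The minimum principle gives (11). ∎

### A bound on the overlap

From now on $K$ denotes a constant that may change from line to line. Let $d=\min(\operatorname{Re}z,\operatorname{Re}z^{-1})\in(0,1]$. Since $|V_M|\le S/2d^2$, Eq. (9) gives

$$\operatorname{Re}W\ge S\big[m_1^2+\mu^2+d\,(m_1^2/y+\mu^2y)-M^2/2d^2\big].$$

Average this with (11), with weights $d^2/2$ and $1-d^2/2$, and use $M^2\le2(m_1^2+\mu^2)$. The result is

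$$\operatorname{Re}W\ge\tfrac12S\big[m_1^2+\mu^2+d^3(m_1^2/y+\mu^2y)\big],$$

and hence

$$|e^{-W}|\le Ke^{-Sm_1^2/2}\,(S\mu^2)^{-1/4}\,[Sd^3(y+1/y)]^{-1/2}.$$

The other factors in (8) obey

$$|x_1|^{-1}\le\frac{1+y}{dy},\quad|r|^{-1}\le\frac{1+y}d,\quad|B|\ge\frac{Sd(1+y)^2}y,\quad|B_2|\ge Sd(1+y),\quad|\theta|\le d^{-2},$$

and the first two bounds also hold with primes. Apart from $c(\zeta)$, their product is at most $Kd^{-K}S^{-(N-1+n_1+n_2)}(1+y)/y$.

The integral $\int[d\zeta]\,|c|\,\mu^{-1/2}$ converges, since $|c|\le K/\prod\zeta_j$ and $\mu^{-1/2}\le K\min_j\zeta_j^{1/4}$. There remains

$$\int d|\nu|\,d|\nu'|\,S^{-\varkappa}e^{-Sm_1^2/2}=\int_0^\infty\frac{du\,u^{\varkappa-1}}{\Gamma(\varkappa)}\,(\bar f\bar f')(u+m_1^2/2), \tag{13}$$

which is finite for $0<\varkappa<N+(n+n')/2$. We need $\varkappa=N-\frac14+n_1+n_2$, which lies in this range. Thus $G(yz,y/z)$ is holomorphic in $\operatorname{Re}z>0$, and

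$$|G(yz,y/z)|\le K\,d^{-K}y^{-1/2}. \tag{14}$$

It is also continuously differentiable in $y$: a derivative costs a factor of order $1+S(m_1^2+\mu^2)$, which the exponential absorbs.

### Proof of Theorem 1(i)

For $L_0,L,L'$ in the right half-plane, define

$$\mathcal C(L_0,L,L')=\int_0^\infty dy\,\frac{G(yz,y/z)}{\sqrt L\sqrt{L'}+L_0\,y},\qquad z=\frac{\sqrt L}{\sqrt{L'}} .$$

Let $\epsilon$ be the smallest real part and $L_{\max}$ the largest modulus of the three variables. Then $d\ge(\epsilon/L_{\max})^{3/2}$, and the denominator has real part at least $\epsilon(1+y)$. By (14), $\mathcal C$ is holomorphic and is bounded by powers of $L_{\max}$ and $1/\epsilon$.

Such a function is the Laplace transform of a tempered distribution supported in the closed positive octant of $\mathbb R^3$ [17]. Since $\mathcal C$ is homogeneous of degree $-1$, this distribution is homogeneous of degree $-2$. As $-2>-3$, it is determined by its restriction $\rho$ to the simplex. With coordinates $\beta$ and $\beta_\pm=(1-\beta\pm\alpha)/2$ on the simplex, the radial integration gives

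$$\mathcal C=\int d\beta\,d\alpha\,\frac{\rho(\beta,\alpha)}{\beta L_0+\beta_-L+\beta_+L'},\qquad\operatorname{supp}\rho\subset\{\beta\ge0,\ |\alpha|\le1-\beta\}.$$

Now set $(L_0,L,L')=(X-1,X+\xi,X-\xi)$. The denominator becomes $X-\beta-\xi\alpha$, so for $\operatorname{Re}X>1$

$$C(X)\equiv\int dx\,\frac{F_\rho(x,\xi)}{X-x}=\frac1{1-X}\int_0^\infty dy\,\frac{G(yz,y/z)}{y_X-y}, \tag{15}$$

where $z=\sqrt{(X+\xi)/(X-\xi)}$ and $y_X=(X+\xi)/[(1-X)z]$.

Off the segment $[-\xi,1]$ we have $\operatorname{Re}z>0$. The argument of $y_X$ is the mean of the arguments of $(X\pm\xi)/(1-X)$. Hence $\operatorname{Im}y_X$ has the sign of $\operatorname{Im}X$, and $y_X<0$ for real $X$ outside the segment. Eq. (15) therefore holds for all $X\notin[-\xi,1]$.

On $(\xi,1)$, Plemelj's formula gives

$$F_\rho=\frac{C(x-i0)-C(x+i0)}{2\pi i}=\frac{G(a,a')}{1-x}.$$

By (14), this is $O((1-x)^{-1/2})$, and $C(X)=O((X-1)^{-1/2})$ as $X\downarrow1$. So no term is concentrated at $x=1$, and $\rho$ is a completion. ∎

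For real $X$, Eq. (15) is the dispersive sum rule of [18]. For complex $X$, the choice (10) moves its integration path off the real $x$ axis. This avoids the essential singularities met in [8]. The Gaussian example of that paper is the case $N=2$, $p_1=0$, $p_2=-\frac12$, $M=2m$ of (8), so it does have a DD in the sense of distributions.

## 5. The ERBL Region

We now prove Theorem 1(ii). We need a bound that stays uniform up to imaginary $z$. For such $z$, put $\Theta=U/|B|\ge\max(1,|\theta|)$ and $R=|r|+|r'|\le2$. We claim that

$$(\Theta R)^2\le36+24\operatorname{Re}V_t/S. \tag{16}$$

This is clear if $\Theta\le3$. If $\Theta>3$, both $s|w|$ and $s'|w'|$ exceed $U/3$. Moreover $w$ and $w'$ lie in different quadrants, since otherwise $\Theta\le\sqrt2$. As $a$ and $a'$ have opposite phases, this leaves two cases.

- If $|a|,|a'|>1$, then $|B|\ge2S$ gives $\Theta\le\frac32\min(|w|,|w'|)\le3\min(|a|,|a'|)$. Since $R\le2/\min(|a|,|a'|)$, we get $\Theta R\le6$.
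- If $|a|,|a'|<1$, then $SU/ss'\le3(|w|+|w'|)\le6(1/|a|+1/|a'|)$. Eq. (12) then gives $\Theta^2\le6\operatorname{Re}V_t/S$.

This proves (16). Together with (11) and $t<0$, it yields

$$|\theta^{l_0}r^{l_1}r'^{\,l_2}e^{-W}|\le(\Theta R)^l|e^{-W}|\le K(1+S^{-l/2})e^{-Sm_1^2}.$$

At fixed $y,s,s',\zeta$, the function on the left is bounded and holomorphic in $\operatorname{Re}z>0$. By the maximum principle the final bound holds there too.

For $p_j\ge0$, the function $c$ and the powers $x_1^p,x_1'^{\,p'},r^q,r'^{\,q'}$ are bounded. Using $|B|,|B_2|\ge S$ and (13), we find that $G$ is continuous on the whole domain (10), with

$$|G(a,a')|\le K|rr'|^{1/2}\le K(1+|a|^2)^{-1/4}(1+|a'|^2)^{-1/4}. \tag{17}$$

Substitute $y=\eta\,y_X$ in (15). As $X\to x\pm i0$ with $|x|<\xi$, the $\eta$ path tends to the ray from $0$ to $\mp i\infty$. By (17) the limit may be taken under the integral, and the discontinuity is (6).

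As $X\to\pm\xi$ vertically, the path stays away from $\eta=1$, so $C(X)$ is bounded. Hence no term is concentrated at $x=\pm\xi$. The factor $1/B$ in (8) tends to zero when $x\to\pm\xi$ or $x\to1$. By dominated convergence, $F$ is continuous and vanishes at these points.

Since $\max(|a|,|a'|)\ge\xi/2$, Eqs. (6) and (17) give $|F|\le K\ln(2/\xi)$ for $|x|<\xi\le\frac12$. Thus $\int_{-\xi}^\xi|F|\,dx\to0$. For two completions with the properties stated in the theorem, the difference of the $n$-th moments is a polynomial of degree at most $n$ and is $o(\xi^n)$. It therefore vanishes, and the completions coincide. ∎

## 6. The Mass Threshold

For any $\rho$ supported in $|\beta|+|\alpha|\le1$, Eq. (4) reads

$$G_\rho(a,a')=\int d\beta\,d\alpha\;\rho\;\delta(a\beta_-+a'\beta_+-\beta),\qquad\beta_\pm\ge0 .$$

So $G_\rho$ is a difference of boundary values of a function holomorphic in the two tubes $\operatorname{Im}a,\operatorname{Im}a'>0$ and $\operatorname{Im}a,\operatorname{Im}a'<0$. The analytic wave front set of a boundary value lies in the dual cone of its tube ([19], Theorem 8.4.8). Since $x_1$ increases with $a$, we obtain the following property.

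**(W)** *The analytic wave front set of $G_\rho$ contains no covector whose $dx_1$ and $dx_1'$ components have strictly opposite signs.*

The next lemma is the Holmgren-type argument of Boman and Quinto [20], whose support theorem was applied to GPDs in [10,11].

**Lemma 2.** *Let $0<u'<u<1$, and suppose the overlap $G$ extends real-analytically to the triangle $u'\le x_1'\le x_1\le u$. Then every completion has $G_\rho=G$ inside this triangle.*

*Proof.* The difference $G_\rho-G$ vanishes near the side $x_1=x_1'$, since small $\xi$ is physical for $t<0$. Suppose it does not vanish inside the triangle. The function $(u-x_1)(x_1'-u')$ is zero on the other two sides, so it attains its maximum over the support at an interior point. At such a maximum its differential belongs to the analytic wave front set ([19], Theorem 8.5.6). The two components of this differential have opposite signs, which contradicts (W). ∎

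### Proof of Theorem 2

Here $s=s'$, and (8) is analytic for all $a,a'>0$. By Lemma 2, a completion agrees with it for all $0<\xi<x<1$. Let $W_*$ be the value of (9) at $\mu=2m$. For $z\to+\infty$, with $y$ in a compact subset of $(0,\infty)$,

$$W_*=sz\,\chi(y)+O(1),\qquad\chi(y)=\frac{m^2}y+4m^2y-\frac{M^2y}{1+y^2}.$$

The infimum of $(m^2/y^2+4m^2)(1+y^2)$ is $9m^2$. So $\chi<0$ on some interval when $M>3m$.

We must show that the prefactor cannot cancel the resulting growth. Clear the denominators in (8) and eliminate $a=B_2/s-2-a'$. This gives

$$Ge^{W_*}=\frac1{\Delta}\sum_ka'^{\,k}g_k(B_2),\qquad g_k(B_2)=\int_0^1d\zeta\;\pi_k(\zeta,B_2)\,e^{-B_2(\mu^2-4m^2)} .$$

The sum is finite, the $\pi_k$ are polynomials, and $\mu^2=m^2/[\zeta(1-\zeta)]$. The denominator $\Delta$ is a product of powers of $1+a$, $1+a'$, $aa'B$ and $B_2$.

Each nonzero $g_k$ behaves at infinity as a nonzero constant times a power $B_2^{\gamma_k}$. For $m=0$ it is a polynomial. For $m>0$, divide it by a high power of $B_2$. It is then the Laplace transform of a function of $u=\mu^2-4m^2$ that is analytic for $u>0$ and has a convergent expansion in powers of $\sqrt u$ at $0$. This expansion cannot vanish identically, and Watson's lemma gives the claim.

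Now $a'^{\,k}B_2^{\gamma_k}$ is asymptotically proportional to $y^{\gamma_k+k}z^{\gamma_k-k}$. Terms with the same power of $z$ have different powers of $y$ and cannot cancel. Hence $Ge^{W_*}$ is a power of $z$ times $g(y)+o(1)$, where $g$ is analytic and not identically zero.

Choose a closed interval of $y$ on which $\chi<0$ and $\operatorname{Re}(e^{i\varphi}g)>0$ for some fixed $\varphi$. At fixed $\xi\to1$ it corresponds to

$$x-\xi\simeq\tfrac12y^2(1-\xi)^2,\qquad z\simeq\frac2{y(1-\xi)} .$$

So $\operatorname{Re}(e^{i\varphi}F)\ge e^{\epsilon/(1-\xi)}$, for some $\epsilon>0$, on an $x$ interval of length of order $(1-\xi)^2$.

A compactly supported $\rho$ has finite order. The integral of (4) against a smooth bump on this interval therefore grows at most as a power of $1/(1-\xi)$. This is a contradiction. ∎

## 7. The Melosh Rotations

We prove Theorem 3 by exhibiting a singularity of the overlap that violates (W). We use units $m=1$ and write $\zeta=\zeta_2$, $\ell=\ell_2$ and $v=2\zeta-1$. Beyond the physical region $D=-i\delta$, with

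$$\delta^2=M^2(x_1-x_1')^2+t\,rr' .$$

### The continued overlap

For $0<c<1$ and $\kappa+\kappa'=\delta$, we integrate over the contour on which the three momenta are

$$k+i\kappa\hat x\ \ \text{(initial)},\qquad k-i\kappa'\hat x\ \ \text{(final)},\qquad\ell+icv\hat x\ \ \text{(relative)},$$

with $k$ and $\ell$ real.

Each $Q_j$ is a combination of the $1+k_i^2$ with positive coefficients, whose sum is of order $1/[\zeta(1-\zeta)]$. So $\operatorname{Re}Q_j$ is a positive definite form in $(k,\ell)$ plus its value $q_j$ at $k=\ell=0$. At that point $\Lambda^2=4+(1-c^2)v^2/[\zeta(1-\zeta)]$, and

$$\begin{aligned}
q_1/w&=\kappa_*^2-\kappa^2+x_1^2(\Lambda^2-4),\qquad\kappa_*=\sqrt{1+3x_1^2},\\
q_2/w&=\zeta(r^2-\kappa^2)+2cx_1\kappa v+x_1(1-x_1\zeta)\Lambda^2 .
\end{aligned}$$

The value $q_3$ follows from $\zeta\to1-\zeta$. For the final state, use primed variables and replace $\kappa$ by $-\kappa'$.

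If $\Lambda^2$ is replaced by its lower bound 4, then $q_2/w$ is linear in $\zeta$, with end values

$$2x_1(2-c\kappa)\qquad\text{and}\qquad r^2+4x_1r+2cx_1\kappa-\kappa^2. \tag{18}$$

Suppose that both are positive and that $|\kappa|<\kappa_*$. Then all $q_j\ge\epsilon/[\zeta(1-\zeta)]$ for some $\epsilon>0$. Hence $\operatorname{Re}Q_j$ and $\operatorname{Re}M_0^2=\frac12\sum\operatorname{Re}Q_j$ exceed a fixed fraction of their unshifted values. This remains true when the shifts are scaled down, and under small complex changes of $x_1,x_1',\delta$.

On all these contours (7) is holomorphic. It is bounded by $KM_0^{-3}(x_1x_2x_3)^{-1/2}$, taken at the unshifted momenta, and this majorant is square integrable. The overlap is therefore jointly analytic whenever the conditions hold for both states. They do hold in two cases.

**(a)** At $c=1$ the second value in (18) is $1+2x_1r-(\kappa-x_1)^2$. Since $\kappa_*<1+x_1$, both values are positive for $-r\le\kappa\le\kappa_*$ and $c$ close to 1. So $G$ is analytic for $\delta<\kappa_*+r'$, as well as for real $D$.

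**(b)** Fix such a $c$, for $x_1$ in a compact subset of $(0,1)$. For $0\le\kappa'\le\kappa_*'$, the first final-state value is positive and the second is at least $2x_1'(1-3x_1'-c\kappa_*')$. This is positive for small $x_1'$. In that case $G$ is analytic whenever

$$\tau\equiv\kappa_*+\kappa_*'-\delta>0 .$$

### The singular curve

Where $\delta>0$ we have $\partial\delta/\partial x_1\ge M>3>\partial\kappa_*/\partial x_1$, so $\partial\tau/\partial x_1<0$. On the edge $x_1'=0$, the function $\tau$ is positive where $\delta=0$ and equals $3-M<0$ at $x_1=1$. It therefore has exactly one zero $u_0\in(0,1)$ on this edge.

The ratio $\delta^2/r'^2=M^2(1-r/r')^2+t\,r/r'$ decreases with $x_1'$. This has two consequences.

1. At $(u_0,0)$ we have $\partial\tau/\partial x_1'\ge\delta>0$. So $\tau=0$ is a curve that enters $x_1'>0$, and the components of $d\tau$ have opposite signs on it.
2. For $0<x_1'\le x_1\le u_0$ and real $\delta$ we have $\delta\le r'(\kappa_*+1)<\kappa_*+r'$. So (a) applies there.

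Take a small neighbourhood of $(u_0,0)$ in which (b) applies and $\tau$ is monotonic in both variables. For $x_1'$ above this neighbourhood, (a) extends by compactness to $x_1$ slightly larger than $u_0$. Every point with $\tau>0$ that is close enough to $(u_0,0)$ is thus the corner $(u,u')$ of a triangle on which $G$ is analytic. By Lemma 2, a completion equals the continued overlap on the side $\tau>0$ of the curve.

Let $Y$ be the overlap with $\sigma_y$ inserted on the struck quark, taken in a proton polarized along $\pm\hat y$. It is a combination of the four $G$'s with coefficients that are analytic near the curve. Suppose all four have completions, and let $Y_\rho$ be the same combination of these. By (W), $d\tau$ is not in the wave front set of $Y_\rho$. In coordinates $(x_1',\tau)$ it follows that

$$\int dx_1'\,\phi(x_1')\,Y_\rho(x_1',\tau)\quad\text{is }C^\infty\text{ across }\tau=0 \tag{19}$$

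for any test function $\phi\ge0$ supported at small $x_1'>0$ ([19], Sec. 8.2). We now show that this is false.

### The singularity

Choose $\kappa=\kappa_*-\tau/2$ and $\kappa'=\kappa_*'-\tau/2$. As $\tau\downarrow0$, only $Q_1$ and $Q_1'$ can vanish, and only at $k=\ell=v=0$. The contribution from outside a neighbourhood of this point has bounded $\tau$-derivatives. Inside it, the integrand is $Z\sqrt{Q_1}\sqrt{Q_1'}$ with $Z$ smooth.

We first evaluate $Z$ at this point. There $M_0^2=M_0'^2=3$, all scalar factors are positive, and the matrices $\mathcal N_j'^\dagger\mathcal N_j$ commute with $\sigma_y$. Their eigenvalues for the struck quark and for a spectator are

$$e_\pm=(1+\sqrt3\,x_1\pm\kappa_*)(1+\sqrt3\,x_1'\pm\kappa_*'),$$

$$b_\pm=\tfrac14(2+\sqrt3\,r\mp\kappa_*)(2+\sqrt3\,r'\mp\kappa_*').$$

All four are positive, and $e_+b_->e_-b_+$. With the SU(6) weights, the spin factor is

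$$\tfrac13\,b_+(5e_+b_--e_-b_+)\quad\text{for $u$ quarks, proton along }+\hat y,$$

$$\tfrac13\,b_-(2e_+b_--e_-b_+)\quad\text{for $d$ quarks, proton along }-\hat y .$$

With these choices of polarization, $Z>0$ at the point.

Next put $\varpi=\tau+|k_x|+k_y^2+\ell^2+v^2$ and $\Omega=4[(\ell+icv\hat x)^2+v^2]$. Up to terms $O(\varpi^2)$,

$$Q_1=w\kappa_*(p+2ik_x),\qquad Q_1'=w'\kappa_*'(p'-2ik_x),\qquad p=\tau+\frac{k_y^2+x_1^2\Omega}{\kappa_*},$$

with $p'$ defined in the same way. Because $c<1$, both $|Q_1|$ and $|Q_1'|$ are comparable to $\varpi$.

Differentiate five times in $\tau$, and rescale $k_x$ by $\tau$ and $k_y,\ell,v$ by $\sqrt\tau$. The measure scales as $\tau^3$. The terms in which all five derivatives act on the explicit $\tau$ in $p$ and $p'$ are $O(\varpi^{-4})$, and dominated convergence applies to them after rescaling. All other terms are $O(\varpi^{-3})$ and contribute $O(|\ln\tau|)$. For each $j=0,\dots,5$, Cauchy's beta integral gives

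$$\int dk_x\;\partial_p^{\,j}\,\partial_{p'}^{\,5-j}\Big[(p+2ik_x)^{1/2}(p'-2ik_x)^{1/2}\Big]=-\frac1{2(p+p')^3}.$$

In the remaining integral the shift of $\ell$ can be undone, since $\operatorname{Re}\Omega\ge0$ along the way. This shows that $\int dk_y\,d^2\ell\,dv\,(p+p')^{-3}$ is a positive multiple of $1/\tau$. Hence

$$\partial_\tau^5Y=-\frac{K(x_1')+o(1)}\tau,\qquad K(x_1')>0,$$

locally uniformly in $x_1'$. This contradicts (19). ∎

## 8. The Forward Limit

At $\xi=0$ we have $z=1$, and (15) is the Cauchy transform of the overlap itself. The construction of Sec. 4 is also valid at $t=0$. The completion thus leaves $h_1$ unchanged, and with it the double transverse-spin asymmetry that a given LCWF predicts for Drell–Yan production. Since the lowest moment of (4) does not depend on $\xi$,

$$\int_{-\xi}^1dx\,F(x,\xi,t)=\int_0^1dx\,F(x,0,t).$$

The tensor form factors are therefore independent of the frame. For a time-reversal invariant LCWF, $\tilde E_T$ vanishes at $\xi=0$ [1], so $\int dx\,\tilde E_T=0$ holds at every $\xi$.

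The spin structure of [4] can be kept. Take the power law $\psi$ with $\gamma\ge2$, take $m\ge M/3$, and set

$$\Psi_p=\frac{\psi(M_0^2)}{M_0^2}\prod_{j=1}^3\big(x_j^p\,\mathcal N_j\big)\,\Phi .$$

Its terms have $f(u)=u^{j/2-1}\psi(u)$ and $n\le3-j$, with $0\le j\le3$. For $j\le2$, $f$ is completely monotone. For $j=3$ it is a difference of two such functions, because $u^{1/2}=(u+\beta_0^2)u^{-1/2}-\beta_0^2u^{-1/2}$. The decay condition holds since $\gamma\ge2$, so $\Psi_p$ is of the form (5) for $p\ge-1$.

For $p=-1$ this is the S-wave model (7), with the momentum wave function multiplied by the bounded factor $\prod_j(1+m/\omega_j)^{1/2}$. For $p\ge0$ the completed GPDs are continuous. Every $\Psi_p$ is a Melosh-rotated SU(6) state with a symmetric momentum wave function invariant under rotations about $\hat z$. It therefore retains the relations $2h_1^u=g_1^u+\frac23f_1^u$ and $2h_1^d=g_1^d-\frac13f_1^d$ of [4,5]. Whether the unmodified function (7) has a completion for $m\ge M/3$ is not decided here.

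Finally, fix $s>0$ and $m\ge M/3$. The weight $e^{-2sM_0^2}$ has finite exponential moments, so polynomials times $e^{-sM_0^2}$ are dense among three-quark LCWFs. The projections onto the nucleon's quantum numbers and permutation symmetry preserve this form. Every three-quark state is thus a limit in norm of states covered by Theorem 1(ii), and their transversity distributions converge in $L^1$. We make no claim that the ERBL parts converge.

## References

1. M. Diehl, Eur. Phys. J. C **19**, 485 (2001).
2. M. Diehl, T. Feldmann, R. Jakob and P. Kroll, Nucl. Phys. B **596**, 33 (2001); S. J. Brodsky, M. Diehl and D. S. Hwang, Nucl. Phys. B **596**, 99 (2001).
3. D. Müller et al., Fortschr. Phys. **42**, 101 (1994); A. V. Radyushkin, Phys. Rev. D **56**, 5524 (1997).
4. M. Pincetti, B. Pasquini and S. Boffi, arXiv:hep-ph/0612335.
5. B. Pasquini, M. Pincetti and S. Boffi, Phys. Rev. D **72**, 094029 (2005).
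6. P. V. Pobylitsa, Phys. Rev. D **67**, 034009 (2003).
7. D. S. Hwang and D. Müller, Phys. Lett. B **660**, 350 (2008); D. Müller and D. S. Hwang, arXiv:1407.1655.
8. D. Müller, arXiv:1512.07999.
9. D. Müller, arXiv:1711.09932.
10. N. Chouika, C. Mezrag, H. Moutarde and J. Rodríguez-Quintero, arXiv:1711.05108.
11. P. Dall'Olio et al., arXiv:2401.12013.
12. P. Zhang et al. (BLFQ Collaboration), arXiv:2609.27471.
13. S. J. Brodsky, T. Huang and G. P. Lepage, SLAC-PUB-2540 (1980).
14. J. Bolz and P. Kroll, Z. Phys. A **356**, 327 (1996).
15. F. Schlumpf, Phys. Rev. D **47**, 4114 (1993); parameters as quoted in S. J. Brodsky, H.-C. Pauli and S. S. Pinsky, Phys. Rep. **301**, 299 (1998).
16. O. Brune, J. Math. and Phys. **10**, 191 (1931).
17. V. S. Vladimirov, *Methods of the Theory of Generalized Functions* (Taylor & Francis, 2002).
18. K. Kumerički, D. Müller and K. Passek-Kumerički, Eur. Phys. J. C **58**, 193 (2008); see also O. V. Teryaev, arXiv:hep-ph/0510031.
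19. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed. (Springer, 1990).
20. J. Boman and E. T. Quinto, Duke Math. J. **55**, 943 (1987).
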